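# A short proof of the weak-coupling asymptotics of the two-dimensional Fermi polaron, for every mass ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitrouskas proved that the ground state energy shift of the two-dimensional Fermi polaron equals Chevy's polaron energy up to a relative error $O(1/\log(\mu/|E_B|))$, uniformly in the box size $L$. His theorem assumes a mass ratio $M>1.225$ and $L^2|E_B|\ge1$. We give a short, elementary proof that needs neither assumption. One step of the proof also gives stability of the Fermi polaron in the plane for every $M>0$, which answers a question of Griesemer and Linden.

## 1. Introduction

### The model

Let $\Omega$ be the two-dimensional torus of side $L$. Momenta run over $(2\pi/L)\mathbb Z^2$, and $a_k$ annihilates a fermion in the plane wave of momentum $k$. Fix a mass ratio $M>0$, a Fermi energy $\mu>0$ and a two-body binding energy $E_B<0$. Put

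$$
m=1+\frac1M,\qquad \beta=|E_B|,\qquad F=\{k:k^2\le\mu\},\qquad N=|F|,\qquad E_0=\sum_{k\in F}k^2 .
$$

The impurity has position $y$ and momentum $p=-i\nabla_y$. On $L^2(\Omega)\otimes\bigwedge^N L^2(\Omega)$ define

$$
H_n=\frac{p^2}{M}+\sum_k k^2a_k^*a_k-g_nV_n^*V_n,\qquad
V_n=\sum_{k^2\le n}e^{iky}a_k,\qquad
g_n^{-1}=\sum_{k^2\le n}\frac1{mk^2+\beta}.
$$

As $n\to\infty$, the operators $H_n$ converge in the strong resolvent sense to a self-adjoint operator $H$ that is bounded below [GL2, Section 6]. This defines the Fermi polaron. Let $E=\min\sigma(H)$.

The *polaron energy* $e_{\rm P}<0$ is the lowest solution of

$$
e_{\rm P}=-\frac1{L^2}\sum_{q\in F}\frac1{G(q,-q^2-e_{\rm P})}, \tag{1}
$$

where, for $\tau>-\mu$,

$$
G(q,\tau)=\frac1{L^2}\sum_k\left(\frac1{mk^2+\beta}-\frac{\mathbf 1(k^2>\mu)}{(q-k)^2/M+k^2+\tau}\right).
$$

### Previous results

Equation (1) comes from a variational ansatz of Chevy [C]. Griesemer and Linden [GL2] proved the upper bound $E\le E_0+e_{\rm P}$. For $M=\infty$, Linden and Mitrouskas [LM] proved a matching lower bound with relative error $O((\log(\mu/\beta))^{-1/2})$.

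For finite mass, the best result I know is due to Mitrouskas [M, Theorem 1.2]. It is the estimate (2) below, under the additional assumptions $M>1.225$ and $L^2|E_B|\ge1$. I know of no other proof. (Comparisons with [M] refer to its arXiv version. I have not consulted the full text of the journal version.)

The mass condition comes from [GL1]. There Griesemer and Linden proved an $N$-independent lower bound for the model in $\mathbb R^2$ when $M>1.225$, and left the case of general $M>0$ as an open problem.

### What is new

**Theorem 1.** *For every $M>0$ there are constants $c_0>1$ and $C>0$, depending only on $M$, such that*

$$
0\le E_0+e_{\rm P}-E\le C\,\frac{|e_{\rm P}|}{\log(\mu/|E_B|)} \tag{2}
$$

*for all $L>0$, $\mu>0$ and $E_B<0$ with $\mu/|E_B|\ge c_0$.*

This contains the theorem of [M]. Corollary 6 settles the problem from [GL1].

The proof works directly with $H_n$. We split both $V_n$ and $g_n^{-1}$ at about twice the Fermi energy, and one Cauchy–Schwarz inequality decouples the two parts.

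- The low momenta produce the energy shift. They are controlled by the Pauli bound $0\le\gamma\le1$ on a one-body density matrix (Lemma 3).
- The high momenta change the inverse coupling only by a bounded amount (Lemma 4). The key observation is that subtracting a positive factorized kernel from the exchange kernel leaves an operator bounded uniformly in $N$.

In [GL1, M] the exchange term is instead estimated by a multiple of the logarithm of the kinetic energy. That multiple must be small enough, which forces the mass condition.

We need none of the following ingredients of [M]: the Birman–Schwinger principle for $H$, the two localizations in particle–hole space, the perturbed polaron equation, the computation of the negative part of the exchange kernel, and the asymptotics of $G$ by Poisson summation.

Apart from the existence of $H$, the proof of Theorem 1 quotes only the following textbook fact [RS, Theorem VIII.20]:

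$$
\text{strong resolvent convergence implies } f(H_n)\to f(H)\text{ strongly for all bounded continuous } f. \tag{3}
$$

**Ideas taken from elsewhere.** Treating low and high momenta separately is familiar from the dilute Fermi gas [LSS]. Inequality (7) is a standard tool for perturbed Fermi seas [BBHS, FLLS]. The normal ordering (9) is as in [DR, GL2]. Using a Schur test to absorb the sum over particles into the kinetic energy comes from [MS, GL1]. The trial state in Section 4 is Chevy's, parametrized as in [GL2].

## 2. Notation and lattice sums

Constants $C,C_1,\dots$ are positive and depend only on $M$. The symbol $\lesssim$ means $\le$ up to such a factor.

Measure momenta in units of $2\pi/L$, and all energies, including the cutoff $n$, in units of $(2\pi/L)^2$. This turns $H_n$ and (1) into their versions for $L=2\pi$ and leaves (2) unchanged. So we assume from now on that **momenta lie in $\mathbb Z^2$**.

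Set

$$
\nu=\lfloor\mu\rfloor+\tfrac12,\qquad \omega_k=k^2-\nu .
$$

Since $k^2$ is an integer, $|\omega_k|\ge\frac12$ and $F=\{k:\omega_k<0\}$. Also $\mu<2\nu$. We take $c_0\ge2$, so that $\beta\le\nu$.

For $n>2\nu$, define the sets of low and high momenta

$$
I=\{k:k^2\le2\nu\},\qquad S=\{k:2\nu<k^2\le n\}.
$$

On $S$ we have $k^2/2\le\omega_k\le k^2$.

The operators $b_k=e^{iky}a_k$ satisfy the canonical anticommutation relations, and $b_k^*b_k=a_k^*a_k$. Write $V_n=B+A$ and $g_n^{-1}=\alpha+\sigma_n$, where

$$
B=\sum_{k\in I}b_k,\qquad A=\sum_{k\in S}b_k,\qquad
\alpha=\sum_{k\in I}\frac1{mk^2+\beta},\qquad
\sigma_n=\sum_{k\in S}\frac1{mk^2+\beta}.
$$

We will show that both $E_0-E$ and $|e_{\rm P}|$ equal $N/\alpha+O(N/\alpha^2)$.

**Lemma 2.** *We have*

$$
\frac\pi4\,\nu\le N\le10\,\nu,\qquad \alpha\ge\frac{\pi}{4m}\log\frac\mu\beta, \tag{4}
$$

$$
\sum_{k\ne0}\frac{r}{|k|(k^2+r^2)}\le8\pi\quad\text{for all } r>0, \tag{5}
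$$

$$
\sum_{k\in I}|\omega_k|^{-1/2}\lesssim\sqrt N. \tag{6}
$$

*Proof.* For nonincreasing $f\ge0$,

$$
\sum_kf(k^2)\ge\frac\pi4\int_0^\infty f(s)\,ds,\qquad
\sum_{k\ne0}f(k^2)\le8\int_0^\infty f(s)\,ds .
$$

For the first inequality, tile the first quadrant by the squares $k+[0,1)^2$. For the second, order the nonzero lattice points by length. The $j$-th point $k$ then satisfies $j\le(2|k|+1)^2-1\le8k^2$, so $f(k^2)\le f(j/8)$.

These two inequalities give (4). They also give (5), because $\int_0^\infty r s^{-1/2}(s+r^2)^{-1}ds=\pi$.

For (6), let $\frac12\le s\le\nu$. The unit squares centred at the lattice points with $|\omega_k|\le s$ lie in the region $\sqrt{\nu-s}-1\le|x|\le\sqrt{\nu+s}+1$, whose area is $\lesssim s+\sqrt\nu$. Since $\frac12\le|\omega_k|\le\nu$ on $I$,

$$
\sum_{k\in I}|\omega_k|^{-1/2}
=\frac12\int_{1/2}^\infty\frac{\#\{k\in I:|\omega_k|\le s\}}{s^{3/2}}\,ds
\lesssim\int_{1/2}^\infty\frac{\min(s,\nu)+\sqrt\nu}{s^{3/2}}\,ds
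\lesssim\sqrt\nu .
$$

Now use (4). ∎

By (4), we can make $\alpha$ as large as we wish by increasing $c_0$.

## 3. The lower bound

### Low momenta

**Lemma 3.** *Let $\|\psi\|=1$ and $t=\sum_{k\in I}\omega_k\big(\|b_k\psi\|^2-\mathbf 1_F(k)\big)$. Then $t\ge0$ and*

$$
\|B\psi\|^2\le N+C\sqrt{Nt}.
$$

*Proof.* Let $\gamma_{kl}=\langle b_k\psi,b_l\psi\rangle$ for $k,l\in I$. The anticommutation relations give $\|\sum_k\xi_kb_k\|^2\le\sum_k|\xi_k|^2$, so the matrix $\gamma$ satisfies $0\le\gamma\le1$.

Put $Q_{kl}=\gamma_{kl}-\mathbf 1_F(k)\delta_{kl}$. From $\gamma^2\le\gamma$ we get

$$
\sum_{l\in I}|Q_{kl}|^2=(Q^2)_{kk}\le\gamma_{kk}-2\,\mathbf 1_F(k)\gamma_{kk}+\mathbf 1_F(k)=|Q_{kk}|. \tag{7}
$$

Since $\omega_kQ_{kk}\ge0$ and $Q$ is Hermitian, it follows that

$$
t=\sum_k|\omega_k||Q_{kk}|
\ge\sum_{k,l}\frac{|\omega_k|+|\omega_l|}2|Q_{kl}|^2
\ge\sum_{k,l}|\omega_k\omega_l|^{1/2}|Q_{kl}|^2 .
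$$

By Cauchy–Schwarz and (6),

$$
\|B\psi\|^2-N=\sum_{k,l\in I}Q_{kl}\le\sqrt t\,\sum_{k\in I}|\omega_k|^{-1/2}\lesssim\sqrt{Nt}.\qquad∎
$$

### High momenta

**Lemma 4.** *Let $K=p^2/M+\sum_{k\in S}\omega_kb_k^*b_k$. Then $A^*A\le(\sigma_n+C_1)K$.*

*Proof.* We work on the tensor product of $L^2(\Omega)$ with the fermionic Fock space. The indices $k,l$ run over the finite set $S$.

Fix $\delta>0$ and let $T=\delta+\sum_k\omega_kb_k^*b_k$. Define

$$
D=\frac{p^2}M+T,\qquad
D_k=\frac{(p-k)^2}M+T+\omega_k,\qquad
D_{kl}=\frac{(p-k-l)^2}M+T+\omega_k+\omega_l .
$$

These operators, as well as $p$ and $T$, are diagonal in the plane-wave basis. We may therefore compare them as if they were numbers. From $\omega_k\ge k^2/2$ and $p^2\le2(p-k)^2+2k^2$ we get

$$
D+k^2\lesssim D_k,\qquad k^2+l^2\le2D_{kl}. \tag{8}
$$

The operator $b_k$ raises $p$ by $k$ and lowers $T$ by $\omega_k$. Hence $b_kD^{-s}=D_k^{-s}b_k$ for $s>0$, and $b_lD_k^{-1}=D_{kl}^{-1}b_l$. Together with $b_kb_l^*=\delta_{kl}-b_l^*b_k$, this gives

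$$
AD^{-1}A^*=\sum_kD_k^{-1}-X,\qquad X=\sum_{k,l}b_l^*D_{kl}^{-1}b_k. \tag{9}
$$

*Step 1: the direct term satisfies $\sum_kD_k^{-1}\le\sigma_n+C$.*

Let $r=(p^2+\nu)^{1/2}$. Since $\beta\le\nu\le k^2$,

$$
mk^2+\beta-D_k=\beta+\nu+\frac{2\,p\cdot k}M-D\le Cr|k| .
$$

Also $k^2+r^2\lesssim D_k$ by (8). Therefore

$$
\frac1{D_k}-\frac1{mk^2+\beta}\le\frac{Cr}{|k|(k^2+r^2)} .
$$

Sum over $k$ and use (5).

*Step 2: the exchange term satisfies $X\ge-C$.*

Put $u_k=D_k-D=\omega_k+(k^2-2p\cdot k)/M$. Then $D_{kl}=D+u_k+u_l+2k\cdot l/M$. This gives the identity on which the proof rests:

$$
\frac1{D_{kl}}=\frac{D}{D_kD_l}+R_{kl},\qquad
R_{kl}=\frac{u_ku_l-2D\,k\cdot l/M}{D_kD_lD_{kl}}. \tag{10}
$$

By (8), we have $|u_k|\lesssim|k|(|k|+|p|)\lesssim|k|D_k^{1/2}$ and $D\lesssim(D_kD_l)^{1/2}$. Hence

$$
|R_{kl}|\lesssim\frac1{k^2+l^2}\,\frac{|k|}{D_k^{1/2}}\,\frac{|l|}{D_l^{1/2}}. \tag{11}
$$

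Let $\|\varphi\|=1$. The first term in (10) contributes

$$
\Big\|\sum_kD^{1/2}D_k^{-1}b_k\varphi\Big\|^2\ge0
$$

to $\langle\varphi,X\varphi\rangle$. To estimate the second term, set

$$
x_k=|k|\,\|D_k^{-1/2}b_k\varphi\|=|k|\,\|b_kD^{-1/2}\varphi\| .
$$

Since $\sum_kk^2b_k^*b_k\le2D$, we have $\sum_kx_k^2\le2$. Now use (11), then $2x_kx_l\le\frac{|k|}{|l|}x_k^2+\frac{|l|}{|k|}x_l^2$, and then (5) with $r=|k|$:

$$
\Big|\sum_{k,l}\langle b_l\varphi,R_{kl}b_k\varphi\rangle\Big|
\lesssim\sum_{k,l}\frac{x_kx_l}{k^2+l^2}
\le\sum_kx_k^2\sum_l\frac{|k|}{|l|(k^2+l^2)}
\le16\pi .
$$

This proves $X\ge-C$.

*Conclusion.* By (9) and the two steps, $\|AD^{-1/2}\|^2=\|AD^{-1}A^*\|\le\sigma_n+C_1$. Since $D=K+\delta$, this says $A^*A\le(\sigma_n+C_1)(K+\delta)$. Let $\delta\to0$. ∎

### Combining the two parts

**Proposition 5.** *If $c_0$ is large enough, then $H$ and all $H_n$ with $n>2\nu$ are bounded below by*

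$$
\lambda:=E_0-\frac N\alpha-C_2\frac N{\alpha^2}.
$$

*Proof.* Choose $c_0$ so that $\alpha\ge2C_1$. Let $\psi$ be a unit vector in the form domain of $H_n$, and let $t$ be as in Lemma 3. Since $\psi$ has $N=|F|$ fermions,

$$
\sum_kk^2\|b_k\psi\|^2-E_0=\sum_k\omega_k\big(\|b_k\psi\|^2-\mathbf 1_F(k)\big).
$$

Dropping the nonnegative terms with $k^2>n$, we obtain

$$
\langle\psi,H_n\psi\rangle-E_0\ge t+\langle\psi,K\psi\rangle-\frac{\|B\psi+A\psi\|^2}{\alpha+\sigma_n}.
$$

By Cauchy–Schwarz,

$$
\frac{\|B\psi+A\psi\|^2}{\alpha+\sigma_n}\le\frac{\|B\psi\|^2}{\alpha-C_1}+\frac{\|A\psi\|^2}{\sigma_n+C_1}.
$$

By Lemma 4, the last term is at most $\langle\psi,K\psi\rangle$. Applying Lemma 3 and minimizing over $t\ge0$, we find

$$
\langle\psi,H_n\psi\rangle-E_0
\ge t-\frac{N+C\sqrt{Nt}}{\alpha-C_1}
\ge-\frac N{\alpha-C_1}-\frac{C^2N}{4(\alpha-C_1)^2}
\ge-\frac N\alpha-C_2\frac N{\alpha^2}.
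$$

Thus $H_n\ge\lambda$. For $f(x)=\min\{1,(\lambda-x)_+\}$ we then have $f(H_n)=0$. By (3), $f(H)=0$, which means $H\ge\lambda$. ∎

## 4. The polaron energy and the proof of Theorem 1

### The polaron equation

For $q\in F$, $k\notin F$ and $z>0$, put $\Delta_{kq}=(q-k)^2/M+k^2-q^2>0$ and

$$
\Gamma_q(z)=L^2G(q,z-q^2)=\lim_{n\to\infty}\Big(g_n^{-1}-\sum_{\nu<k^2\le n}\frac1{\Delta_{kq}+z}\Big). \tag{12}
$$

By (1), $|e_{\rm P}|$ is the largest solution of $z=\sum_{q\in F}\Gamma_q(z)^{-1}$.

The terms of the series defining $G$ are $O(|k|^{-3})$, locally uniformly in $z$. So each $\Gamma_q$ is continuous. It is also increasing, and it tends to $+\infty$ as $z\to\infty$ by monotone convergence. Hence the set of $z>0$ at which all $\Gamma_q$ are positive is a half-line $(z_0,\infty)$.

On this half-line, $z-\sum_q\Gamma_q(z)^{-1}$ is continuous and increases strictly to $+\infty$. It is negative near $z_0$, because either $z_0=0$ or some $\Gamma_q$ vanishes at $z_0$. Its unique zero is therefore the largest solution.

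From now on, $z=|e_{\rm P}|$ and $\Gamma_q=\Gamma_q(z)$. We have shown that

$$
\Gamma_q>0\quad(q\in F),\qquad z=\sum_{q\in F}\Gamma_q^{-1}. \tag{13}
$$

### The upper bound $E\le E_0-z$

This bound is due to [GL2]. Here is a direct proof.

Let $\Phi$ be the normalized state in which the impurity has momentum zero and the fermions fill $F$. Define

$$
h=\frac{p^2}M+\sum_kk^2a_k^*a_k-E_0+z,\qquad
w=\sum_{q\in F}\frac{b_q\Phi}{\Gamma_q},\qquad
\psi_n=\Phi+\sum_{q\in F}\ \sum_{\nu<k^2\le n}\frac{b_k^*b_q\Phi}{\Gamma_q(\Delta_{kq}+z)} .
$$

The vectors $\Phi$ and $b_k^*b_q\Phi$ are orthonormal eigenvectors of $h$, with eigenvalues $z$ and $\Delta_{kq}+z$. The coefficients are square summable, so $\psi_n$ converges in norm to some $\psi\ne0$.

By (13), $h\psi_n=V_n^*w$. Therefore

$$
s_n:=\langle\psi_n,h\psi_n\rangle=\langle V_n\psi_n,w\rangle
=z+\sum_{q\in F}\Gamma_q^{-2}\sum_{\nu<k^2\le n}\frac1{\Delta_{kq}+z}.
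$$

Expanding $\|g_nV_n\psi_n-w\|^2\ge0$ gives $g_n\|V_n\psi_n\|^2\ge2s_n-g_n^{-1}\|w\|^2$. Since $\|w\|^2=\sum_q\Gamma_q^{-2}$, equations (12) and (13) yield

$$
\langle\psi_n,(H_n-E_0+z)\psi_n\rangle\le g_n^{-1}\|w\|^2-s_n\ \longrightarrow\ \sum_{q\in F}\Gamma_q^{-1}-z=0 .
$$

Let $f(x)=\max\{\lambda,\min\{x,E\}\}$. By Proposition 5, $f(H_n)\le H_n$ and $f(H)=E$. So (3) gives

$$
E\|\psi\|^2=\lim_{n\to\infty}\langle\psi_n,f(H_n)\psi_n\rangle\le(E_0-z)\|\psi\|^2 .
$$

### End of the proof

The upper bound and Proposition 5 show that

$$
z\le E_0-E\le\frac N\alpha+C_2\frac N{\alpha^2}. \tag{14}
$$

It remains to bound $z$ from below. By (14) and (4), $z\le\nu$ once $c_0$ is large. For $q\in F$ and $k\notin I$ we then have

$$
(\Delta_{kq}+z)-(mk^2+\beta)\le\frac{q^2-2q\cdot k}M+z\le C\sqrt\nu\,|k| .
$$

In (12), drop the terms $-(\Delta_{kq}+z)^{-1}$ with $k\in I$. For $k\notin I$, use the inequality $u^{-1}-v^{-1}\le(v-u)/u^2$, valid for $u,v>0$, with $u=mk^2+\beta$ and $v=\Delta_{kq}+z$. This gives

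$$
\Gamma_q\le\alpha+C\sum_{k^2>2\nu}\frac{\sqrt\nu}{|k|^3}\le\alpha+C_3,
$$

where the last step is (5) with $r=\sqrt\nu$. By (13),

$$
z\ge\frac N{\alpha+C_3}\ge\frac N\alpha-C_3\frac N{\alpha^2}. \tag{15}
$$

Combining (14), (15) and (4), we conclude that

$$
0\le E_0-z-E\le(C_2+C_3)\frac N{\alpha^2}\lesssim\frac z\alpha\lesssim\frac z{\log(\mu/\beta)} .
$$

Since $z=-e_{\rm P}$, Theorem 1 is proved. ∎

## 5. A by-product: stability in the plane for all masses

This section is not needed for Theorem 1.

Let $\mathsf H_N$ be the Hamiltonian of $N$ fermions and one impurity in $\mathbb R^2$, with binding energy $E_B<0$ and the centre of mass removed, as in [GL1]. Write $H_f=\int k^2a_k^*a_k\,dk$ and $P_f=\int k\,a_k^*a_k\,dk$.

We use the following criterion, which holds for every $M>0$ [GL1, Introduction and Appendix A]. If $\lambda<0$ and the operator

$$
\phi(\lambda)=\frac\pi m\log\frac{P_f^2/(M+1)+H_f-\lambda}{|E_B|}
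+\iint a_l^*\,\frac1{(P_f+k+l)^2/M+H_f+k^2+l^2-\lambda}\,a_k\,dk\,dl
$$

is nonnegative on $\bigwedge^{N-1}L^2(\mathbb R^2)$, then $\mathsf H_N\ge\lambda$.

**Corollary 6.** *For every $M>0$ there is a constant $C_M$ such that $\mathsf H_N\ge-C_M|E_B|$ for all $N\ge1$ and $E_B<0$.*

*Proof.* The double integral is the operator $X$ of (9), with sums replaced by integrals and with

$$
p=-P_f,\qquad T=H_f-\lambda,\qquad \omega_k=k^2,\qquad b_k=a_k .
$$

The relation $b_kD^{-1/2}=D_k^{-1/2}b_k$ and the pointwise statements (8), (10) and (11) are unchanged. The bound (5) is replaced by

$$
\int_{\mathbb R^2}\frac{r\,dk}{|k|(k^2+r^2)}=\pi^2 .
$$

If we restrict to $k^2,l^2\le n$, Step 2 of Lemma 4 therefore gives $X\ge-C$, with $C$ independent of $n$, $N$ and $\lambda$.

The restriction can be removed by dominated convergence. Indeed, $D_{kl}\ge k^2+l^2$, and the same Schur test gives

$$
\iint\frac{\|a_k\varphi\|\,\|a_l\varphi\|}{k^2+l^2}\,dk\,dl\le\pi^2(N-1)\|\varphi\|^2<\infty .
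$$

Hence $\phi(\lambda)\ge\frac\pi m\log(|\lambda|/|E_B|)-C$. The right side vanishes at $\lambda=-e^{mC/\pi}|E_B|$, and the criterion gives the claim. ∎
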